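\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathbb A}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\Wp}{\mathcal W^{\geq 0}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\x}{\mathbf x}
\newcommand{\bad}[1]{[\![#1]\!]}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\title{Constant mean curvature $n$-noids with prescribed conformal type and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\em Abstract: we construct constant mean curvature surfaces of genus zero with $n$ Delaunay ends, prescribed conformal type and prescribed weights. The weights must satisfy an explicit inequality, whose constant depends neither on $n$ nor on the position of the ends. For every $n$, examples show that this inequality is sharp up to an absolute factor.}

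\section{Introduction}

The method of Dorfmeister, Pedit and Wu \cite{DPW} builds surfaces of constant mean curvature one (CMC-1) out of holomorphic data, at the price of solving a Monodromy Problem. Traizet \cite{T1} solved that problem on the sphere with $n$ punctures. He starts from distinct unit vectors $u_1,\dots,u_n$ and non-zero numbers $\tau_1,\dots,\tau_n$ such that
\begin{equation}\label{balance}
\sum_{i=1}^n\tau_iu_i=0.
\end{equation}
For small $t>0$ he obtains an $n$-noid, that is, a CMC-1 surface of genus zero with $n$ Delaunay ends. Its weights are asymptotic to $8\pi t\tau_i$ and the directions of its ends tend to $u_i$.

How small $t$ must be is left open there, as it is in the gluing construction of Kapouleas \cite{K}. The threshold is not controlled when $n$ is large or when two of the $u_i$ are close. We give an explicit range which covers both situations. Let $\Sigma=\Sp^2\setminus\{u_1,\dots,u_n\}$ and
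$$W=\sum_i|\tau_i|,\qquad
\eps=\max_i\sum_{j\neq i}\frac{|\tau_j|}{|u_i-u_j|},\qquad
\cI=\min_{|e|=1}\frac1W\sum_i|\tau_i|\,|u_i\times e|^2 .$$

\begin{theorem}\label{thm1}
There are absolute constants $c_0,C>0$ with the following properties. Let $n\geq3$, let $u_1,\dots,u_n$ be distinct unit vectors and let $\tau_1,\dots,\tau_n>0$ satisfy \eqref{balance}.
\begin{enumerate}[1.]
\item If $\eps\leq c_0$, there is an Alexandrov-embedded conformal CMC-1 immersion of $\Sigma$ with a Delaunay end at each $u_i$. The weight of that end is $8\pi\tau_i'$ with $|\tau_i'/\tau_i-1|\leq C(W+\eps^2)$, and its direction is within $C\eps$ of $u_i$.
\item If $W+\eps^2\leq c_0\cI$, there is such an immersion whose weights are exactly $8\pi\tau_i$. The direction of the $i$-th end is within $C\eps+C(W+\eps^2)/\cI$ of $u_i$.
\item Point 2 fails for every $n$ if $c_0$ is replaced by $C$. More precisely, there are configurations with $W+\eps^2\leq C\cI$ and $W$ arbitrarily small such that no Alexandrov-embedded $n$-noid has weights $8\pi\tau_i$.
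\end{enumerate}
\end{theorem}

An unduloid of small weight $8\pi\tau$ has neck radius close to $4\tau$. So Point 1 lets two punctures be as close as a fixed multiple of the radii of their necks. For $n$ points with mutual distances at least of order $n^{-1/2}$ and comparable weights, $\eps$ is of order $W$ and $\cI$ is of order $1$. Point 2 then allows necks of radius $c/n$, so the total weight need not tend to zero as $n\to\infty$. Condition \eqref{balance} is only a normalisation: distinct points with positive weights $\tau_i<W/2$ can be balanced by a M\"obius transformation (the conformal barycenter of \cite{DE}).

Nodoid ends are allowed in the next statement. Its second point recovers the theorem of \cite{T1}, with exact weights and directions.

\begin{theorem}\label{thm2}
Let $u_1,\dots,u_n$ be distinct unit vectors and let $\tau_1,\dots,\tau_n$ be non-zero and satisfy \eqref{balance}.
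\begin{enumerate}[1.]
\item Assume that $\sum|\tau_i|\langle u_i,e\rangle^2\geq\mathcal JW$ for all unit vectors $e$, and that $W+\eps^2\leq c_0\mathcal J$. Then there is a conformal CMC-1 immersion of $\Sigma$ with Delaunay ends of weights $8\pi\tau_i'$, where $|\tau'_i/\tau_i-1|\leq C(W+\eps^2)/\mathcal J$.
\item Without these assumptions, there is a smooth family of $n$-noids $M_t$, for small $t>0$, whose $i$-th end has weight $8\pi t\tau_i$ and direction $u_i$. The axes converge to lines through the origin. If all $\tau_i$ are positive, $M_t$ is Alexandrov-embedded. If in addition all angles between the $u_i$ exceed $\pi/3$, it is embedded.
\end{enumerate}
\end{theorem}

These results compare with earlier work as follows.
\begin{enumerate}[1.]
\item The constructions of \cite{K,BK,T3} allow any genus, and \cite{BK} also obtains embeddedness when an angle equals $\pi/3$. Ends are attached to minimal $n$-noids in \cite{MP,T2}. In all these papers the configuration is fixed first and the weights are then taken sufficiently small.
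\item Mazzeo, Pacard and Pollack \cite{MPP} and Kusner \cite{Ku} proved that every punctured sphere is the conformal type of an Alexandrov-embedded $n$-noid, without prescribing the weights. Kusner asks which necksizes occur for a given conformal type \cite[Section 4]{Ku}. Point 2 of Theorem \ref{thm1} gives an explicit set of such necksizes, for every conformal type.
\item Grosse-Brauckmann, Kusner and Sullivan classified the Alexandrov-embedded $n$-noids with three ends \cite{GKS1} and with coplanar ends \cite{GKS2}, for all necksizes. Their method needs a plane of symmetry, which our surfaces do not have in general.
\end{enumerate}

We do not answer Kusner's question completely. The constant $c_0$ is not computed, and Point 3 is a statement about particular configurations. We do not claim that the inequality of Point 2 is necessary for every configuration.

The potential of \cite{T1} has poles which move with the spectral parameter $\lambda$. To first order, two of them collide when their distance is about $\sqrt\tau$, so another potential is needed to reach distances of order $\tau$. The proof has three steps.
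\begin{enumerate}[1.]
\item We keep the poles fixed and start from a Fuchsian system with small residues, followed by a rational gauge. All estimates then involve only $\eps$.
\item We solve a system of equations by contraction. At that stage we do not yet have a DPW potential.
\item We show that the remaining defect vanishes as soon as one vector of $\R^3$ does, and we cancel that vector by a degree argument.
\end{enumerate}
Fuchsian potentials with small residues were used by Heller, Heller and Traizet \cite{HHT}. The idea that unitary monodromy reduces a regularity problem to finitely many real equations appears in \cite[Appendix A]{T3}. Section \ref{ends} adapts the arguments of Kilian, Rossman and Schmitt \cite{KRS} and of Raujouan \cite{R}.

\section{Background}

\subsection{The DPW method}
We follow \cite[Section 2]{T1} with one change of notation: the matrix $\smat{a&b\\c&d}$ here stands for $\smat{a&\lambda^{-1}b\\ \lambda c&d}$ there. This is a conjugation, unitary for $|\lambda|=1$. We write
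$$U(z)=\mat{1&z\\0&1},\quad L(z)=\mat{1&0\\z&1},\quad \sigma=\mat{1&0\\0&-1},\quad \kappa=\frac{(\lambda-1)^2}{\lambda},$$
and $E_{12},E_{21}$ for the elementary matrices. Gauges act by $\xi\cdot G=G^{-1}\xi G+G^{-1}dG$.

A loop is \emph{positive} if it extends holomorphically to the disk and is lower triangular at $\lambda=0$. A \emph{DPW potential} is a holomorphic 1-form $\xi=\smat{\alpha&\beta\\ \gamma&-\alpha}$ such that $\alpha$, $\beta$ and $\lambda\gamma$ are holomorphic for $|\lambda|<2$. Let $d\Phi=\Phi\xi$, and let $\Phi=FB$ be the Iwasawa decomposition into a unitary and a positive loop. The Sym-Bobenko formula applied to $F$ gives a conformal CMC-1 map $f$. We use the following known facts.
\begin{enumerate}[(F1)]
\item Positive gauges do not change $f$. Up to a constant factor, $\partial f$ equals $B_{11}(0)^2\beta(z,0)\,F(1)E_{12}F(1)^{-1}$. So $f$ is an immersion where $\beta(z,0)\neq0$. Its Hopf differential is $-2\lambda\beta\gamma|_{\lambda=0}$.
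\item If the monodromy is unitary on the unit circle and equals $I_2+O((\lambda-1)^2)$, then $f$ is single-valued.
\item After a fixed translation, $\Phi=U(z)$ gives the inverse stereographic projection onto $\Sp^2$. A Delaunay surface parametrised conformally by $\C^*$ has weight $8\pi a$ when its Hopf differential is $-2a\,d\zeta^2/\zeta^2$. If $a>0$, its neck radius $\nu\leq\frac12$ satisfies $\nu(1-\nu)=4a$.
\item Replacing $\Phi(z,\lambda)$ by $\Phi(\psi_\lambda(z),\lambda)$, where $\psi$ is holomorphic in $z$ and in $\lambda$ in the disk, replaces $f$ by $f\circ\psi_0$ \cite[Section 3]{T1}.
\item For $\rho>1$, Iwasawa decomposition is a diffeomorphism of the Banach groups of loops with norm $\sum|f_k|\rho^{|k|}$ \cite[Theorem 5]{T2}.
\end{enumerate}

\subsection{The sphere}
We identify $\Sp^2$ with $\C\cup\{\infty\}$ by stereographic projection from the south pole, and denote the chordal distance by $d$. To $x\in\R^3$ we associate the Hermitian matrix
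$$\widehat x=\mat{x_3&-x_1-\ii x_2\\-x_1+\ii x_2&-x_3}.$$
The point $z$ of the sphere is then the eigenline $(z,1)$ of its matrix for the eigenvalue $-1$. If $R\in SU(2)$ maps $0$ to $u$, then $R\sigma R^{-1}=\widehat u$. We call $\zeta=R^{-1}(z)$ a coordinate centered at $u$. It satisfies $d(z,u)^2=4|\zeta|^2/(1+|\zeta|^2)$.

\section{Functional spaces}

Let $\cW$ be the Banach algebra of bounded holomorphic functions on $\A=\{\frac12<|\lambda|<2\}$. Laurent series give a splitting $f=f^-+f^{\geq0}$, and the projections are bounded by Cauchy's formula. Let $\Wp$ be the subalgebra where $f^-=0$, and $\cW^+=\lambda\Wp$. We set $f^*(\lambda)=\overline{f(1/\bar\lambda)}$, with a transposition in the case of matrices.

We write $\bad f=\|f^-\|$. Then
\begin{equation}\label{rules}
\bad{fg}\leq C\big(\|f\|\bad g+\bad f\|g\|\big),\qquad \bad f\leq C\bad{(\lambda-1)^2f},
\end{equation}
and $\bad{(1+f)^{-1}}\leq C\bad f$ when $\|f\|$ is small. For the second inequality, let $h=((\lambda-1)^2f)^-$. Then $(\lambda-1)^2f^-$ is $h$ minus its first order Taylor polynomial at $1$.

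By the Inverse Function Theorem, a loop in $SL(2,\cW)$ close to $I_2$ has a Birkhoff factorisation $\Psi_-\Psi_+$, which depends holomorphically on the loop. Here $\Psi_+$ is positive, and $\Psi_-$ is holomorphic for $|\lambda|>\frac12$ with $\Psi_-(\infty)$ of the form $U(\psi)$.

\section{The DPW potential}

Until the end of Section \ref{defect}, the $\tau_i$ are non-zero real numbers which need not satisfy \eqref{balance}. We assume that $\eps$ is below a small absolute constant. In these sections $C$ and the constants implied by $O(\cdot)$ are absolute.

\subsection{Disks and paths}\label{choices}
Choose $R_i\in SU(2)$ mapping $0$ to $u_i$, with coordinate $\zeta_i$. Let
$$d_{ij}=d(u_i,u_j),\qquad r_i=\tfrac1{100}\min_{j\neq i}d_{ij},\qquad D_i=\{|\zeta_i|\leq r_i\}.$$
The doubled disks $2D_i$ are disjoint. Let $\Omega$ be the complement of the $D_i$. We have
\begin{equation}\label{basic}
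W\leq4\eps,\qquad |\tau_i|\leq100\,\eps r_i,\qquad \sum_j\frac{|\tau_j|}{\max(d(z,u_j),r_j)}\leq C\eps\quad(z\in\Sp^2).
\end{equation}
For the second inequality, use the sum defining $\eps$ at the nearest neighbor of $u_i$. For the third, observe that $d(z,u_j)\geq d_{ij}/2$ if $u_i$ is the puncture nearest to $z$.

The mean of $1/d(\cdot,u_j)$ on the sphere is $1$, and the disks $2D_j$ cover less than half of the area. So there is a point $z_0$ outside these disks such that
\begin{equation}\label{base}
\sum_j\frac{|\tau_j|}{d(z_0,u_j)}\leq2W,
\end{equation}
and from which the $u_j$ are seen in distinct directions. Let $\Gamma_i$ follow the geodesic from $z_0$ to $u_i$, going around each disk $2D_j$ ($j\neq i$) on its shorter side. These paths have bounded length. After renumbering, they define generators of $\pi_1(\Sigma,z_0)$ whose product is trivial. In the same way, let $\Gamma_0$ join $z_0$ to a point $z_1$ with $\frac12\leq d(z_0,z_1)\leq1$, avoiding all the disks. Choose $R_0$ and $\zeta_0$ centered at $z_0$.

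These bounds are needed only up to a fixed factor. So the choices can be kept when $(u,\tau)$ moves slightly, and they can be transported by M\"obius maps close to the identity. We always do so when the data vary.

\subsection{The parameters}
The parameter is
$$\x=\big((\ell_i,k_i,\chi_i)_{1\leq i\leq n},\vartheta\big)\in(\cW^+\times\cW\times\cW)^n\times\C,$$
with the maximum norm and $\|\x\|<\frac1{10}$. We set
$$b=1+\vartheta,\qquad q_i=-\frac{\kappa\tau_i(1+\chi_i)}{b},\qquad \mu_i=\tfrac12-\sqrt{\tfrac14+\kappa\tau_i},\qquad S_i=R_iU(\ell_i+\zeta_i).$$
Thus $\mu_i(\mu_i-1)=\kappa\tau_i$ and $\mu_i=-\kappa\tau_i(1+O(\tau_i))$. Everything constructed below depends holomorphically on $\x$.

\begin{proposition}\label{propG}
There is a rational map $G:\Sp^2\to SL(2,\cW)$ with $G(z_0)=I_2$ and poles only at the $u_i$, such that
$$g_i=G\,S_i\,L(-q_i/\zeta_i)$$
is holomorphic in $D_i$. Moreover $G=I_2+\kappa\,O(\eps)$ in $\Omega$, and $g_i=S_i+\kappa\,O(\eps)$ in $D_i$.
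\end{proposition}
Proof: with $q'=q/(1-q)$, we have
$$U(\zeta)L(-q/\zeta)=L(-q'/\zeta)\mat{1-q&\zeta\\0&(1-q)^{-1}}.$$
So we need $G\,(I_2-q_i'N_i/\zeta_i)$ to be holomorphic, where $N_i=S_i(0)E_{21}S_i(0)^{-1}$. Look for
$$G=I_2+\sum_jK_j\Big(\frac1{\zeta_j}-\frac1{\zeta_j(z_0)}\Big).$$
Since $N_i^2=0$, the condition is the linear system
$$K_i=q_i'\Big(I_2+\sum_{j\neq i}\frac{K_j}{\zeta_j(u_i)}-\sum_j\frac{K_j}{\zeta_j(z_0)}\Big)N_i.$$
By \eqref{base}, its linear part has norm $O(\eps)$ for the norm $\max\|K_j\|/|\tau_j|$. Hence it has a solution $K_j=\kappa\,O(\tau_j)$. The function $\det G$ has no pole, so it equals $1$. The estimate for $G$ follows from \eqref{basic}. The estimate for $g_i$ holds on $\partial D_i$, hence in $D_i$. \cqfd

\subsection{The Fuchsian system}
Define
$$P_i=g_i(0)\mat{-\mu_i&0\\ \kappa\tau_ik_i&\mu_i}g_i(0)^{-1},\qquad \Delta=\frac1\kappa\sum_iP_i,\qquad\theta_i=\frac{|\tau_i|}W .$$
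The matrices $P_i'=P_i-\theta_i\kappa\Delta$ are $\kappa\,O(\tau_i)$ and their sum is zero. Let $\omega$ be the 1-form on the sphere with a simple pole of residue $P_i'$ at each $u_i$, and no other pole. Then
$$\omega=\sum_jP_j'\,\partial\log d(\cdot,u_j)^2 .$$
By \eqref{basic}, $\omega=O(\eps)$ in $\Omega$, for the round metric. By the maximum principle, $\omega-P_i'd\zeta_i/\zeta_i=O(\eps)$ in $D_i$.

Let $dY=Y\omega$ with $Y(z_0)=I_2$, and put
$$\Psi=YG,\qquad\eta=\Psi^{-1}d\Psi=\omega\cdot G .$$
The form $\eta$ is rational and divisible by $\kappa$. Our candidate for the DPW potential is $\eta\cdot U(z)$, with frame $\Psi U(z)$.

\subsection{Expansion at a puncture}
We drop the index $i$. In $D_i$,
$$\omega\cdot g=\Big[\mat{-\mu&0\\ \kappa\tau k&\mu}-\theta\kappa\,g(0)^{-1}\Delta g(0)\Big]\frac{d\zeta}\zeta+\omega^{\rm reg},$$
where $\omega^{\rm reg}$ is holomorphic, and is $O(1/r)$ for $|\zeta|\leq r/2$ by Cauchy's estimate. Since $\eta\cdot S=(\omega\cdot g)\cdot L(q/\zeta)$, we can write $\eta\cdot S=\xi+\xi^\Delta$ with
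$$\xi^\Delta=-\theta\kappa\,L(-q/\zeta)\,g(0)^{-1}\Delta g(0)\,L(q/\zeta)\frac{d\zeta}\zeta,\qquad \xi=\mat{\alpha&\beta\\ \gamma&-\alpha}d\zeta .$$
The gauge $L(y)$ sends the entries $(\alpha,\beta,\gamma)$ of a form to $(\alpha+\beta y,\ \beta,\ \gamma-2\alpha y-\beta y^2+y')$. Therefore
$$\alpha=\frac{\alpha_{-1}}\zeta+\alpha_0+\cdots,\qquad\beta=\beta_0+\beta_1\zeta+\cdots,\qquad\gamma=\frac{\gamma_{-2}}{\zeta^2}+\frac{\gamma_{-1}}\zeta+\cdots,$$
where
\begin{equation}\label{coeff}
\alpha_{-1}=\beta_0q-\mu,\qquad\gamma_{-2}=-q(1+\alpha_{-1}-\mu),\qquad\gamma_{-1}=\kappa\tau k-2\alpha_0q+\beta_1q^2 .
\end{equation}
By \eqref{basic} we have
\begin{equation}\label{sizes}
\alpha_0,\beta_0=O(1/r),\qquad\beta_1=O(1/r^2),\qquad\alpha_{-1}=O(\eps).
\end{equation}
The first two equations of \eqref{coeff} give
\begin{equation}\label{exponent}
\alpha_{-1}(1+\alpha_{-1})+\beta_0\gamma_{-2}=\kappa\tau .
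\end{equation}
The function $\mu$ has a branch point in the unit disk, so we want a relation in which it appears only through a small error. Let $\tilde q=-\gamma_{-2}/(1+\alpha_{-1})$. Then $q-\tilde q=q\mu/(1+\alpha_{-1})$, and the third equation becomes
\begin{equation}\label{second}
\gamma_{-1}=\kappa\tau(k-e)-2\alpha_0\tilde q+\beta_1\tilde q^{\,2},\qquad
e=\frac{(2\alpha_0-\beta_1(q+\tilde q))\,q\mu}{\kappa\tau(1+\alpha_{-1})}=O(\eps).
\end{equation}

\section{The equations}

\subsection{Regularity at the punctures}
For each $i$ we require
\begin{equation}\tag{E1}
\chi=(1+\alpha_{-1}-\mu)^{-1}-1,\qquad\text{which gives }\gamma_{-2}=\kappa\tau/b,
\end{equation}
\begin{equation}\tag{E2}
k-e\in\Wp .
\end{equation}

\subsection{The Monodromy Problem}
Continue $Y$ along $\Gamma_i$. Near $u_i$ we have $Y=Y_i\,\zeta_i^{P_i'}(I_2+O(\zeta_i))$, where we use a determination of $\log\zeta_i$ with bounded imaginary part. The bounds on $\omega$ and the bound $|\tau_i\log r_i|\leq C\eps$ give $Y_i=I_2+\kappa\,O(\eps)$. The monodromy of $Y$, and of $\Psi$, around $u_i$ is
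$$M_i=\exp(2\pi\ii\,Y_iP_i'Y_i^{-1}),\qquad M_1\cdots M_n=I_2 .$$
We ignore $\Delta$ for now and define
$$X_i=\frac{R_i^{-1}Y_iP_iY_i^{-1}R_i}{\kappa\tau_i}=\mat{1+k_i\ell_i&-2\ell_i-k_i\ell_i^2\\k_i&-1-k_i\ell_i}+\kappa\,O(\eps).$$
For each $i$ we require
\begin{equation}\tag{E3}
X_{21}=X_{12}^* .
\end{equation}
On the unit circle the eigenvalues $\pm\mu/(\kappa\tau)$ of $X$ are real, so (E3) makes $X_{11}^2$ real. As $X_{11}$ is close to $1$, it is real too. Hence (E3) implies $X=X^*$.

\subsection{Normalisation}
Let $S_0=R_0U(\zeta_0)$. Along $\Gamma_0$ the loop $S_0^{-1}\Psi S_0$ is $I_2+O(\eps)$. Factor it as $\Psi_-\Psi_+$, and write $\Psi_-(\infty)=U(\psi)$ and $\rho=(\Psi_+)_{11}(0)$. The last equation is
\begin{equation}\tag{E4}
b=\mathcal B:=\frac{\int_{\Gamma_0}(d\zeta_0+d\psi)}{\int_{\Gamma_0}\rho^2\,d\zeta_0}.
\end{equation}
Since $\psi$ and $\rho-1$ are $O(\eps)$, we have $\mathcal B=1+O(\eps)$.

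\section{Solving the equations}

\begin{proposition}\label{propfix}
Equations (E1) to (E4) have a unique solution $\x$ in a ball of absolute radius, and $\|\x\|\leq C\eps$. It depends smoothly on $(u,\tau)$. If $\tau$ is replaced by $t\tau$, it depends smoothly on $t\in[0,1]$ and vanishes at $t=0$.
\end{proposition}
Proof: write $X_{21}=k+e'$ and $X_{12}=-2\ell+e''$. Then $e'=O(\eps)$ and $e''=-k\ell^2+O(\eps)$. Equation (E3) reads $k+2\ell^*=e''^*-e'$, and $\ell^*$ has only negative modes. So (E2) and (E3) together are equivalent to
\begin{equation}\label{fix}
k=e^-+(e''^*-e')^{\geq0},\qquad2\ell^*=(e''^*-e'-e)^- .
\end{equation}
With (E1) and (E4), this is an equation $\x=\mathcal L(\mathcal E(\x))$. The operator $\mathcal L$ is real-linear with norm at most $C$. The map $\mathcal E$ is the sum of the cubic terms $-k_i\ell_i^2$ and of a holomorphic map which is $O(\eps)$ on the ball $\|\x\|<\frac1{10}$.

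By Cauchy's estimate, $\mathcal L\circ\mathcal E$ has Lipschitz constant $C(\eps+s^2)$ on the ball of radius $s\leq\frac1{20}$. Its value at $0$ is $O(\eps)$. We conclude by the contraction principle. Smoothness follows from the Implicit Function Theorem, because all the quotients by $\tau_i$ extend to $t=0$ when the $\theta_i$ are kept fixed. \cqfd

From now on $\x$ is this solution. At $\lambda=1$ we have $\kappa=0$, $Y_i=I_2$ and $g_i=S_i$. So $X_i(1)$ is Hermitian, with eigenvector $(\ell_i(1),1)$ for the eigenvalue $-1$. Let $v_i\in\Sp^2$ be the point with coordinate $\zeta_i=\ell_i(1)$. Then
\begin{equation}\label{defv}
R_iX_i(1)R_i^{-1}=\widehat v_i,\qquad\Delta(1)=\sum_i\tau_i\widehat v_i,\qquad|v_i-u_i|\leq C\eps .
\end{equation}

\begin{proposition}\label{propforce}
Let $V_0=\sum\tau_iu_i$. Then
$$\Big|\sum_i\tau_iv_i-V_0\Big|\leq C\big(W^2+W\eps^2+\eps|V_0|\big).$$
\end{proposition}
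Proof: the Lipschitz bound above gives $\x=\mathcal L(\mathcal E(0))+O(\eps^2)$. So we compute at $\x=0$.

Replace $\tau$ by $t\tau$, with $t$ complex and $|t|\leq c/\eps$. All objects are then holomorphic in $t$ and bounded. Hence at $t=1$ they agree with their first order expansion in $t$ up to $O(\eps^2)$. At $t=0$ we have $\alpha_0=\beta_1=0$, so $e=O(\eps^2)$. The first order terms of $Y_i$ and $g_i(0)$ are multiples of $\kappa$ by constant matrices, so
$$R_i^{-1}Y_ig_i(0)=I_2+\kappa T_i+O(\eps^2)$$
with $T_i$ independent of $\lambda$. Up to $O(\eps^2)$, we get $e'=2\kappa T_{21}$ and $e''=-2\kappa T_{12}$. Then \eqref{fix} gives $\ell=-\lambda(T_{12}+\overline{T_{21}})$. In other words,
$$v_i-u_i=4h_i^\perp+O(\eps^2),$$
where $\widehat h_i$ is the Hermitian part of $R_iT_iR_i^{-1}$ and $\perp$ is the projection on $u_i^\perp$.

It remains to compute $h_i$. To first order, $P_j'=\kappa(\tau_j\widehat u_j-\theta_j\widehat V_0)$ and $K_j=-\kappa\tau_jR_jE_{21}R_j^{-1}$. The Hermitian part of $-R_jE_{21}R_j^{-1}/\zeta_j(u_i)$ is the matrix of the vector $(u_i-u_j)/d_{ij}^2+u_j/2$. Integrating $\omega$ along $\Gamma_i$ and adding the contribution of $G$, we find
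$$h_i=\sum_{j\neq i}(\tau_ju_j-\theta_jV_0)\log d_{ij}+\sum_{j\neq i}\tau_j\frac{u_i-u_j}{d_{ij}^2}+O(W).$$
The term $O(W)$ collects what is evaluated at $z_0$, by \eqref{base}, and terms of size $O(\tau_i)$.

We now multiply by $\tau_i$, project and sum over $i$. Since $|u_j^\perp|\leq d_{ij}$, the terms $\tau_ju_j\log d_{ij}$ contribute $O(W^2)$. Since $|\log d_{ij}|\leq C/d_{ij}$, the terms containing $V_0$ contribute $O(\eps|V_0|)$. Finally, $(u_i-u_j)/d_{ij}^2$ differs from its projection by $u_i/2$, and
$$\sum_{i\neq j}\tau_i\tau_j\frac{u_i-u_j}{d_{ij}^2}=0$$
by antisymmetry. \cqfd

\section{Removing the defect}\label{defect}

Let $\g\subset\mathfrak{sl}(2,\cW)$ be the space of matrices $m$ such that $m_{11}\in\Wp$, $m_{12}\in\cW^+$ and $\lambda m_{21}\in\Wp$. It is invariant under conjugation by positive loops, in particular by $U(\ell_i)$.

\begin{proposition}\label{propdefect}
Assume that $\sum\tau_iv_i=0$. Then $\Delta=0$. For every $R\in SU(2)$, with coordinate $\zeta$,
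$$\eta\cdot(RU(\zeta))\in(bE_{12}+\g)\,d\zeta\qquad\text{on }\Sigma.$$
The frames $\Psi RU(\zeta)$ define a conformal CMC-1 immersion $f:\Sigma\to\R^3$.
\end{proposition}
Proof: we measure the defect by
$$\delta=\max_i\frac{\bad{\alpha_{-1}}+\bad{\lambda\gamma_{-1}}}{|\tau_i|}+\frac{\|\Delta\|}W,$$
and we prove that $\delta\leq C\eps\delta$.

\begin{claim}\label{claim1}
At each puncture, $\bad{\alpha_0}+\bad{(\beta_0-b)/\lambda}+r\bad{\beta_1/\lambda}\leq C\eps\delta$.
\end{claim}
Proof: for $z\in\Sp^2$, let $\g_z=S\g S^{-1}$, where $S\in SL(2,\C)$ maps $0$ to $z$. This does not depend on the choice of $S$. The quotients $\mathfrak{sl}(2,\cW)/\g_z$ form a holomorphic bundle $\mathcal Q$ on the sphere, which splits according to Laurent modes:
\begin{itemize}
\item The modes $\leq-2$ give a trivial bundle.
\item The mode $-1$ gives the quotient of $\mathfrak{sl}(2,\C)$ by the line $\C SE_{21}S^{-1}$. This is $\mathcal O(1)\oplus\mathcal O(1)$.
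\item The mode $0$ gives the quotient by the stabiliser of $z$. This is $\mathcal O(2)$.
\end{itemize}
The cotangent bundle is $\mathcal O(-2)$. So the holomorphic $\mathcal Q$-valued 1-forms on the sphere are the constant multiples of one form $\mathfrak e$. That form is the class of $dS\,S^{-1}$ for $S=RU(\zeta)$.

Let $[\eta]$ be the class of $\eta$. In the frame $S_i$, the form $[\eta]+\mathfrak e$ is the class of $\xi+\xi^\Delta$ modulo $\g$. By (E1), $\gamma_{-2}E_{21}\in\g$. So the polar part of $[\eta]$ at $u_i$ is the class $s_i$ of
$$(\alpha_{-1}\sigma+\gamma_{-1}E_{21})\frac{d\zeta}\zeta+\xi^\Delta .$$
For $r_i/2\leq|\zeta_i|\leq r_i$, we have $s_i=O(\delta\tau_i/r_i)$.

Let $\varphi_i$ be a cut-off function supported in $D_i$, equal to $1$ for $|\zeta_i|\leq r_i/2$, with gradient $O(1/r_i)$. The form $s=[\eta]-\sum\varphi_is_i$ is smooth on the sphere. The form $\bar\partial s$ is supported in the $D_i$, where it is $O(\delta\tau_i/r_i^2)$. The Green kernel of $\bar\partial$ on each of $\mathcal O(-2)$, $\mathcal O(-1)$ and $\mathcal O$ is bounded by $C/d(z,z')$. For the infinite dimensional summand we apply this after composing with linear functionals. Hence there is a constant $b'$ such that, at every point $z$,
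\begin{equation}\label{green}
\|s+\mathfrak e-b'\mathfrak e\|\leq C\delta\sum_j\frac{|\tau_j|}{\max(d(z,u_j),r_j)}\leq C\eps\delta .
\end{equation}

We compare $b'$ with $b$. Along $\Gamma_0$, \eqref{green} says that $\eta\cdot S_0=b'E_{12}d\zeta_0+O(\eps\delta)$ modulo $\g$. Since $\Psi S_0=S_0\Psi_-\Psi_+$, we have
$$(\eta\cdot S_0)\cdot\Psi_+^{-1}=(E_{12}\,d\zeta_0)\cdot\Psi_- .$$
Take the mode $0$ of the upper right entry, which vanishes on $\g$. We get
$$b'\rho^2d\zeta_0+O(\eps\delta)=d\zeta_0+d\psi .$$
Integrating and using (E4), we find $b'=b+O(\eps\delta)$.

For $|\zeta_i|\leq r_i/2$, the form $s+\mathfrak e$ is the class of the regular part of $\xi$. So this regular part is $bE_{12}d\zeta+O(\eps\delta)$ modulo $\g$. The claim follows by evaluating at $\zeta=0$ and using Cauchy's estimate. \cqfd

\begin{claim}\label{claim2}
At each puncture, $\bad{\alpha_{-1}}+\bad{\lambda\gamma_{-1}}\leq C\eps\delta|\tau|$.
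\end{claim}
Proof: by (E1), $\lambda\gamma_{-2}$ belongs to $\Wp$ and is $O(\tau)$. Equation \eqref{exponent} reads
$$\alpha_{-1}=-\alpha_{-1}^2-\lambda\gamma_{-2}\,\frac{\beta_0-b}\lambda .$$
So \eqref{rules}, \eqref{sizes} and Claim \ref{claim1} give $\bad{\alpha_{-1}}\leq C\eps\delta|\tau|$. Consequently $\lambda\tilde q=O(\tau)$ and $\bad{\lambda\tilde q}\leq C\eps\delta\tau^2$. By \eqref{second},
$$\lambda\gamma_{-1}=(\lambda-1)^2\tau(k-e)-2\alpha_0\,\lambda\tilde q+\frac{\beta_1}\lambda(\lambda\tilde q)^2 .$$
The first term is in $\Wp$ by (E2). Hence
$$\bad{\lambda\gamma_{-1}}\leq C\eps\delta|\tau|\Big(1+\frac{|\tau|}r+\frac{\tau^2}{r^2}\Big),$$
and we conclude with \eqref{basic}. \cqfd

\begin{claim}\label{claim3}
$\|\Delta\|\leq C\eps\delta W$.
\end{claim}
Proof: undoing the gauge $S_i$, we find that the residue of $\eta$ at $u_i$ is
$$S_i(0)\big((\alpha_{-1}+\gamma_{-2})\sigma+\gamma_{-1}E_{21}\big)S_i(0)^{-1}-\theta_i\kappa\big(\Delta+O(\eps\|\Delta\|)\big).$$
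The residues add up to zero. Multiply their sum by $\lambda$ and use Claim \ref{claim2}. We get $\bad{(\lambda-1)^2\Delta}\leq C\eps\delta W$, so by \eqref{rules}
\begin{equation}\label{nearhol}
\bad\Delta\leq C\eps\delta W .
\end{equation}

Next, $M_i=\exp(2\pi\ii\kappa Z_i)$ with
$$Z_i=\tau_iR_iX_iR_i^{-1}-\theta_iY_i\Delta Y_i^{-1}.$$
Since $X_i=X_i^*$, we have
$$Z_i-Z_i^*=-\theta_i(\Delta-\Delta^*)+O(\eps\theta_i\|\Delta\|).$$
The map $M\mapsto(M^*)^{-1}$ is a homomorphism. So the function
$$(Z_1,\dots,Z_n)\mapsto\frac1{2\pi\ii\kappa}\Big(\prod_i\exp(2\pi\ii\kappa Z_i)-I_2\Big)$$
vanishes both at $(Z_i)$ and at $(Z_i^*)$. On the segment between these two points, each of its partial differentials is the identity up to $O(W)$. Hence $\sum(Z_i-Z_i^*)=O(W\|\Delta\|)$, which gives
$$\|\Delta-\Delta^*\|\leq C\eps\|\Delta\|\leq C\eps\delta W .$$
Together with \eqref{nearhol}, this shows that $\Delta$ is constant up to $O(\eps\delta W)$. Finally $\Delta(1)=0$ by \eqref{defv} and our assumption. \cqfd

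Claims \ref{claim2} and \ref{claim3} give $\delta\leq C\eps\delta$, so $\delta=0$. Then $\Delta=0$, and \eqref{green} gives $[\eta]+\mathfrak e=b\,\mathfrak e$. This is the stated form of $\eta\cdot(RU(\zeta))$, which is therefore a DPW potential with $\beta(z,0)=b\,d\zeta\neq0$. Two choices of $R$ differ by a lower triangular gauge independent of $\lambda$, so they give the same immersion. The monodromy $M_i=\exp(2\pi\ii\kappa\tau_iR_iX_iR_i^{-1})$ satisfies (F2). \cqfd

\section{Delaunay ends}\label{ends}

We now consider data $(u,t\tau)$, where $0<t\leq1$ and $(u,\tau)$ ranges over a compact family with continuous choices in Section \ref{choices}. We keep only the members for which $\sum\tau_iv_i=0$. In this section, $K$, $r$ and the constants implied by $O(\cdot)$ may depend on the family, but not on $t$. By Proposition \ref{propfix}, $\x=O(t)$. So $\Psi\to I_2$ as $t\to0$, and $f$ converges smoothly to the identity of $\Sp^2$ away from the punctures.

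\begin{proposition}\label{propend}
At each puncture there are a coordinate $\zeta$ and a Delaunay immersion $f^{\cD}$ of $\C^*$, both depending continuously on the data, such that for $0<|\zeta|<r$
\begin{equation}\label{asymp}
|f-f^{\cD}|\leq Kt|\zeta|^{3/5},\qquad|df-df^{\cD}|\leq Kt|\zeta|^{3/5}\,|df^{\cD}| .
\end{equation}
The weight of $f^{\cD}$ is $8\pi t\tau_i$, and its end at $0$ has direction $v_i$. If $\tau_i>0$, then $f$ is an embedding of $\{0<|\zeta|<r\}$ and a normal graph over the unduloid.
\end{proposition}
Proof: let $a=t\tau_i$ and $\Lambda=\frac12-\mu_i$.
\begin{enumerate}[1.]
\item \emph{Normal form.} We start from $\xi=\eta\cdot S_i$, which is $E_{12}d\zeta+O(t)$ on $\partial D_i$. Apply the positive gauge $U(h\zeta)$, where $h=(b-\beta_0)/(1+\alpha_{-1})\in\cW^+$. It leaves $\gamma$ unchanged, and replaces $\alpha_{-1}$ and $\beta_0$ by
$$\alpha_{-1}-h\gamma_{-2}=0,\qquad\beta_0+(1+2\alpha_{-1})h-\gamma_{-2}h^2=b .$$
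Here we used \eqref{exponent} and (E1). Now $\alpha$ is holomorphic and $\beta$ does not vanish for small $\zeta$. The gauge ${\rm diag}(\beta^{1/2},\beta^{-1/2})$, followed by a lower triangular gauge, gives the potential $\smat{0&1\\Q&0}d\zeta$, where $Q-\beta\gamma$ is holomorphic at $0$.

The entry $\gamma$ is divisible by $\kappa$ because $\eta$ is. Hence
$$Q=\kappa a\Big(\frac1{\zeta^2}+\frac{2p}\zeta\Big)+O(t),$$
with $p\in\Wp$ bounded and a remainder holomorphic in $\zeta$. Replace $\zeta$ by $\zeta/(1+p\zeta)$, which is allowed by (F4). Up to a lower triangular gauge, $Q\,d\zeta^2$ transforms as a quadratic differential. We are left with $Q=\kappa a/\zeta^2+O(t)$.

\item \emph{Frobenius expansion.} The equation $y''=Qy$ has solutions $\zeta^{1/2\pm\Lambda}(1+O(t\zeta^2))$. Indeed the term of order one is absent, and the denominators $m(m\pm2\Lambda)$ stay away from $0$ for $m\geq2$. After the gauge ${\rm diag}(\zeta^{1/2},\zeta^{-1/2})$, the frame therefore takes the form
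$$\Phi=\Phi^{\cD}\,(I_2+O(t\zeta^2)),\qquad\Phi^{\cD}=H\,\zeta^{\Lambda\sigma}\mat{\frac12+\Lambda&1\\ \frac12-\Lambda&1},$$
where $H(\lambda)$ is bounded and continuous in the data. The potential of $\Phi^{\cD}$ is $\smat{1/2&1\\ \kappa a&-1/2}d\zeta/\zeta$. Let $f^{\cD}$ be the corresponding immersion.

\item \emph{The model is a Delaunay surface.} Let $J=H\Lambda\sigma H^{-1}$. Both frames have monodromy $\exp(2\pi\ii J)=-M_i$. Comparing eigenlines for $\lambda\neq1$, we get
$$J=-\frac{\Lambda\kappa a}{\mu_i}\,R_iX_iR_i^{-1}.$$
So $J=J^*$ and $2J(1)=\widehat v_i$. Since $\Phi^{\cD}(e^{\ii s}\zeta)=e^{\ii sJ}\Phi^{\cD}(\zeta)$, the immersion $f^{\cD}$ is equivariant under a $2\pi$-periodic group of rigid motions. These are the rotations around a line parallel to $v_i$. So $f^{\cD}$ is a Delaunay surface, and its weight is $8\pi a$ by (F1) and (F3).

The end at $0$ has direction $\pm v_i$. The sign is invariant under direct isometries and depends continuously on the weight. It can therefore be read on the round sphere $U(\zeta)$, where $2J=\sigma$ and $\zeta=0$ is the north pole. It is $+$.

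\item \emph{Comparison.} Let $\Phi^{\cD}=FB$ be the Iwasawa decomposition. Along a ray, $F^{-1}dF/d\log|\zeta|$ is a Laurent polynomial of degree one in $\lambda$, which is skew-Hermitian for $|\lambda|=1$. Its non-constant coefficients are proportional to the distance to the axis and to $a$ divided by that distance. Both are bounded.

By (F5) and Gr\"onwall's inequality, $F=O(|\zeta|^{-1/10})$ on a fixed thin annulus around the unit circle. We may assume that ${\rm Re}\,\Lambda\leq3/5$, so $B^{\pm1}=O(|\zeta|^{-7/10})$ on that annulus. Hence
$$\Phi=F\,\big(I_2+O(t|\zeta|^{3/5})\big)\,B .$$
Apply (F5) to the middle factor, on a thinner annulus. The Sym-Bobenko formula and (F1) then give \eqref{asymp}.

\item \emph{Embeddedness.} For $\tau_i>0$, the neck radius of the unduloid is of order $t$, and so is the radius of an embedded tubular neighborhood. If $r$ is small, \eqref{asymp} puts $f$ well inside this neighborhood. It also shows that the projection of $f$ on the unduloid is $C^1$-close to the identity in the coordinate $\log\zeta$. So the projection is injective. \cqfd
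\end{enumerate}

\section{Geometry of the immersion}

\subsection{Balancing}\label{secbal}
We prove the existence statements in Points 1 and 2 of Theorem \ref{thm1} and in Point 1 of Theorem \ref{thm2}. For $y\in\R^3$ with $|y|\leq\frac1{10}$, let $m_y$ be the time one flow of the vector field $z\mapsto y-\langle y,z\rangle z$ on $\Sp^2$. It is a M\"obius transformation. We deform the data as follows in the three cases:
$$\begin{array}{llll}
\text{Theorem \ref{thm1}, Point 1:}&u_i^y=m_y(u_i),&\tau_i^y=\tau_i(1+\langle y,u_i\rangle),&\iota=1;\\[2pt]
\text{Theorem \ref{thm1}, Point 2:}&u_i^y=m_y(u_i),&\tau_i^y=\tau_i,&\iota=\cI;\\[2pt]
\text{Theorem \ref{thm2}, Point 1:}&u_i^y=u_i,&\tau_i^y=\tau_i+|\tau_i|\langle y,u_i\rangle,&\iota=\mathcal J.
\end{array}$$
The conformal type does not change, and $W$ and $\eps$ change by a bounded factor. Let $V_0(y)=\sum\tau_i^yu_i^y$. For $|y|$ below an absolute constant,
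\begin{equation}\label{coercive}
\langle V_0(y),y\rangle\geq\tfrac12\iota W|y|^2 .
\end{equation}
In the first case, this is because $V_0(y)=Wy+O(W|y|^2)$. In the second,
$$\frac d{ds}\langle u_i^{sy},y\rangle=|u_i^{sy}\times y|^2\geq e^{-2|y|}|u_i\times y|^2\qquad(0\leq s\leq1).$$
In the third, $V_0$ is linear and \eqref{coercive} follows from the hypothesis.

Let $V(t,y)=\sum\tau_i^yv_i$, where the $v_i$ are those of the data $(u^y,t\tau^y)$. This is a continuous function. By Proposition \ref{propforce},
$$|V(t,y)-V_0(y)|\leq CtW(W+\eps^2)+\tfrac12|V_0(y)| .$$
Let $\varrho=C_1(W+\eps^2)/\iota$, with $C_1$ a large absolute constant. It is small if $c_0$ is small. By \eqref{coercive}, $|V-V_0|<|V_0|$ on the sphere $|y|=\varrho$. So $V(t,\cdot)$ has degree one on the ball $|y|\leq\varrho$, and its zeros in that ball satisfy $|y|\leq t\varrho$.

At a zero with $t=1$, Propositions \ref{propdefect} and \ref{propend} give the required immersion. The estimates on the weights and directions follow from $|y|\leq\varrho$, \eqref{defv} and $W\leq4\eps$. Moreover, by the Leray-Schauder continuation principle, for every $t_0\in(0,1)$ the zero set of $V$ contains a compact connected set $\mathcal C$ in $\{t_0\leq t\leq1\}$ which meets both $t=t_0$ and $t=1$.

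\subsection{Alexandrov-embeddedness}\label{secalex}
Assume that all weights are positive. Say that $f$ is \emph{filled} if it extends to a proper immersion of a 3-manifold $N$ with boundary $\Sigma$, such that:
\begin{itemize}
\item the mean curvature vector points into $N$;
\item outside a compact set, $N$ consists of the $n$ solid half-cylinders bounded by the ends.
\end{itemize}
A filled immersion is Alexandrov-embedded in the sense of \cite{GKS1}.

\begin{claim}\label{claim4}
If $t$ is small, $f$ is filled.
\end{claim}
Proof: fix $h>0$ so small that the caps $\{\langle x,u_i\rangle\geq1-h\}$ of $\Sp^2$ are disjoint and lie inside the disks of Proposition \ref{propend}. For small $t$, the immersion is $C^1$-close to the sphere away from the punctures. So the plane $\langle x,u_i\rangle=1-h$ cuts out a Jordan curve around the $i$-th puncture, which bounds a flat disk.

The central piece of the surface and the $n$ flat disks bound an embedded ball. The $i$-th remaining piece is embedded by Proposition \ref{propend}. It lies on the far side of its plane, because the height along the axis of an unduloid is monotone and $v_i\to u_i$. So this piece and its flat disk bound a solid half-cylinder. We obtain $N$ by gluing these $n+1$ solids abstractly along the disks. \cqfd

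The next step is a maximum principle argument of a classical kind; compare \cite{HKS}.

\begin{claim}\label{claim5}
The property of being filled is locally constant on $\mathcal C$.
\end{claim}
Proof: on $\mathcal C$, the curvatures are uniformly bounded by \eqref{asymp}, (F1) and compactness. The neck radii are bounded below. Let $f$ be filled, and give $N$ the flat metric. Choose $h>0$, independent of $f$, which is smaller than the focal distance of $\partial N$ and smaller than the cut distance of the points of $\partial N$ lying far out in the ends.

Suppose that the infimum $h_1$ of the cut distance is less than $h$. Then it is attained. As there is no focal point at that distance, there is a segment of length $2h_1$ in $N$ which is orthogonal to $\partial N$ at both ends. Consider the two parallel surfaces at distance $h_1$ from $\partial N$ near these ends. They touch at the midpoint of the segment and do not cross. Each has mean curvature at least $1$ towards the other. This contradicts the comparison principle.

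So $\partial N$ has an embedded collar of width $h$, which we may also extend outwards by $h$. Truncate the ends at a fixed large distance. By uniform continuity, there is a distance in $\mathcal C$, independent of $f$, within which every truncated surface is a normal graph in this collar. We move $\partial N$ onto such a surface and then attach its own solid ends. Hence all the immersions within a fixed distance of a filled one are filled. \cqfd

Take $t_0$ small in Section \ref{secbal}. By Claims \ref{claim4} and \ref{claim5}, all the immersions of $\mathcal C$ are filled. This completes the proof of Points 1 and 2 of Theorem \ref{thm1}.

\subsection{Prescribing the directions}
We prove Point 2 of Theorem \ref{thm2}. For $u'$ near $u$ and $t$ near $0$, the vectors $v_i$ of the data $(u',t\tau)$ depend smoothly on $(u',t)$ and equal $u'_i$ at $t=0$. By the Implicit Function Theorem, there is a smooth curve $u'(t)$ with $u'(0)=u$ along which $v_i=u_i$. By \eqref{balance}, Propositions \ref{propdefect} and \ref{propend} apply and define $M_t$.

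By \eqref{asymp}, one bulge of each model Delaunay surface converges to $\Sp^2$. So the axes converge to lines through the origin. For positive weights, Claim \ref{claim4} applies. The $i$-th piece in its proof stays within bounded distance of its axis, and converges to a cap together with the unit spheres centered at $2mu_i$, $m\geq1$. If all angles exceed $\pi/3$, these limit sets are pairwise disjoint, and meet the limit of the central piece only along the cutting circles. Hence $M_t$ is embedded for small $t$. \cqfd

\section{Optimality}

We prove Point 3 of Theorem \ref{thm1}. The obstruction is one of the spherical polygon inequalities of \cite{GKS1,SKKR}. We recall its proof.

\begin{proposition}\label{propineq}
The neck radii of an Alexandrov-embedded $n$-noid satisfy $\nu_1\leq\nu_2+\dots+\nu_n$.
\end{proposition}
Proof: let $M_i(\lambda)\in SU(2)$ be the monodromies of the extended frame, with signs chosen so that $M_i(1)=I_2$. In a suitable order their product is $I_2$. Each end converges smoothly to an unduloid \cite{KKS}. So $M_i(\lambda)$ has the eigenvalues $e^{\pm2\pi\ii\mu_i(\lambda)}$ of the monodromy of that unduloid. By (F3), $\mu_i(-1)=\nu_i$. Hence $M_i(-1)$ is at distance $2\pi\nu_i$ from $I_2$ in the unit sphere $SU(2)$. The triangle inequality gives the result. \cqfd

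Fix $n\geq3$ and a small $s>0$. Let $u_1$ be the south pole. Place $u_2,\dots,u_n$ at distance between $s/2$ and $s$ from the north pole, in pairs symmetric with respect to the vertical axis. If $n$ is even, put the one remaining point at the north pole. We can arrange that all mutual distances are at least $cs/\sqrt n$.

Let $\tau_j=s^2/(n-1)$ for $j\geq2$, and define $\tau_1$ by \eqref{balance}. Then $s^2(1-s^2/2)\leq\tau_1\leq s^2$. With absolute constants,
$$W\leq2s^2,\qquad\eps\leq Cs,\qquad\cI\geq cs^2 .$$
The bound on $\eps$ comes from the separation of the points. For the bound on $\cI$, use the point $u_1$ if the axis $e$ is at distance at least $s/4$ from the poles, and the other points otherwise. So $W+\eps^2\leq C\cI$.

By (F3), the neck radius is $\nu(\tau)=\frac12(1-\sqrt{1-16\tau})=4\tau+16\tau^2+\cdots$, a power series with positive coefficients. Hence $\sum_{j\geq2}\nu(\tau_j)\leq2\nu(s^2/2)$, and
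$$\nu(\tau_1)-\sum_{j\geq2}\nu(\tau_j)\geq\nu\big(s^2(1-s^2/2)\big)-2\nu(s^2/2)=6s^4+O(s^6)>0 .$$
By Proposition \ref{propineq}, no Alexandrov-embedded $n$-noid has these weights, whatever its conformal type. \cqfd

\end{document}
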